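\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\rms}{\operatorname{rms}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Vor}{\mathcal{V}_0}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\newcommand{\bV}{\bar V}
\newcommand{\Zeq}{Z^{eq}}
\newcommand{\Dopt}{D^{opt}}

\begin{document}

\title{Analog Matching Without Correct Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Analog Matching scheme of Kochman and Zamir uses prediction and modulo-lattice operations to send a colored Gaussian source over a colored Gaussian channel at Shannon's limit $R(D)=C$. The known proof of this fact shows that lattice decoding is correct, with high probability, throughout a block. It needs lattices which are good both for covering and for channel coding, and a separate argument for the distortion upon failure. We give a shorter proof, which bounds the size of the decoding error rather than its probability. A single mean-square inequality, valid for every lattice, accounts for self noise, for error propagation and for overload distortion. The spectra and the bandwidths are arbitrary, as in the original theorem, while the lattices need only be good for quantization. In particular, the scheme can be optimal even though it almost never decodes correctly.
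\end{abstract}

\vspace{3mm}\noindent\textbf{keywords:} joint source/channel coding, analog transmission, modulo-lattice modulation, prediction, normalized second moment, Gaussian coupling, unknown SNR.

\section{Introduction}

When a Gaussian source is sent over a Gaussian channel, the least possible mean squared error (MSE) $\Dopt$ is determined by
\begin{equation}\label{opta}
R(\Dopt)=C ,
\end{equation}
where $R(\cdot)$ is the rate-distortion function and $C$ is the capacity \cite{CT}. For a white source and a white channel of the same bandwidth, plain scaling attains this limit \cite{Goblick}. Kochman and Zamir \cite{KZ} showed that a data-bearing code can be avoided for colored spectra as well. Their \emph{Analog Matching} (AM) scheme predicts the channel at the encoder and the source at the decoder, and connects the two predictors by modulo-lattice modulation \cite{MLM}.

Had the two modulo operations canceled each other, the scheme would be linear, and its optimality would be a short spectral calculation. The difficulty is to justify this linear model. The decoder folds a mixture of Gaussian noise and infinitely many ``self noise'' vectors, each uniform over the Voronoi cell of the very lattice used for decoding. Moreover, any decoding error is fed back through the source predictor.

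The proof in \cite{KZ} handles this by making errors rare. It takes lattices which are simultaneously good for covering and for additive white Gaussian noise (AWGN) coding \cite{ELZ}, dominates the self-noise density by a Gaussian one \cite{EZ}, and truncates the infinite mixture. It then applies a union bound over the block, and refers to \cite{MLM} for the distortion when decoding fails. For nested lattice codes, Ordentlich and Erez \cite{OE} later replaced covering goodness and density domination by concentration of the norm. Their analysis still uses goodness for coding, and its output is still an error probability, so it does not remove the last two steps.

In this work we allow errors to occur, and show that they are small. The starting point is a geometric fact with a two-line proof: if a vector is close to a slightly shrunken Voronoi cell, then its nearest lattice point is short. For a lattice which is good for quantization, the decoder input is close to such a cell in mean square. Earlier errors merely add to this distance, so an induction over time completes the argument. Table~\ref{tab} compares the two proofs.

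\begin{table}[h]
\centering
\begin{tabular}{|l||l|l|}
\hline
Issue & Proof in \cite{KZ} & Present proof\\
\hline\hline
Lattices & Good for covering and for AWGN coding & Good for quantization\\
\hline
Infinite mixture of self noise & Density domination and truncation & Addition of variances\\
\hline
Error propagation & Conditioning and union bound & Triangle inequality\\
\hline
Distortion upon failure & Separate argument & Does not arise\\
\hline
\end{tabular}
\caption{Ingredients of the two proofs.}\label{tab}
\end{table}

The scheme and its linear model are due to \cite{KZ}, building on \cite{ZKE}. The Gaussian coupling that we use is also known. Zamir and Feder \cite{ZF} expressed the divergence of lattice quantization noise from Gaussianity through the normalized second moment, and Talagrand's inequality \cite{Tal} turns a divergence into a coupling. This combination is pointed out by Kipnis and Reeves \cite{KR}; see \cite{RDP} for a recent use of Talagrand's inequality in lattice coding. We reproduce Talagrand's argument for the case we need. The new part, to our knowledge, is the mean-square bound on the decoding error (Proposition~\ref{prop}) and its use in place of correct decoding. No lemma of \cite{KZ} or \cite{MLM} is assumed.

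Section~\ref{sec:prel} sets up the problem and states the lattice inequality. Section~\ref{sec:am} describes the scheme and proves its optimality. Section~\ref{sec:snr} applies the same argument to an unknown signal-to-noise ratio (SNR), and Section~\ref{sec:conc} concludes. The proposition and the two lemmas are proved in the appendix.

\section{Formulation and Preliminaries}\label{sec:prel}

Spectra and frequency responses are functions of $f\in[-\frac12,\frac12]$, and integrals are over that interval. Logarithms are natural. Filters have real impulse responses, which are denoted by small letters.

\subsection{Problem Formulation}

The source $S_n$ is a zero-mean stationary Gaussian process of positive variance, with spectrum $S_S$. The channel is $Y_n=X_n+Z_n$, with input power constraint $P>0$. The noise is zero-mean stationary Gaussian and independent of the source. Its spectrum $S_Z$ is finite on a band of positive measure and infinite outside it; the receiver sees the noise only through a filter which vanishes outside that band. The source may be band-limited as well, so any bandwidth ratio is allowed.

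We take $1/S_Z$ to be integrable, which means that the equivalent inter-symbol interference filter has finite energy. This is implicit in \cite{KZ}, since otherwise the channel predictor below is not square summable and the encoder is undefined.\footnote{Other channels of finite capacity can be treated by adding white noise of power $\eta$ at the receiver. By monotone convergence the resulting capacity tends to $C$ as $\eta\to0$, so $\Dopt$ is still approached.}

As in \cite{KZ}, the scheme works on $K$ independent copies of the source and channel in parallel. Every signal sample is therefore a vector in $\mathbb R^K$, and filters act in the same way on each component. We write
\[
\rms(A)=\Bigl(\tfrac1K\,\EE\|A\|^2\Bigr)^{1/2},
\]
and call $\rms(A)^2$ the \emph{power} of $A$. Spectra are likewise averaged over the components.\footnote{The power constraint can also be met on each channel separately: rotate the lattice so that the covariance matrix of its cell has a constant diagonal. This affects nothing else.} Infinite convolutions are understood in the mean-square sense, through their frequency responses.

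\subsection{Prediction and Water-Filling}

The entropy power of a spectrum $A$ is $P_e(A)=\exp\int\log A$. If $A$ and $1/A$ are integrable, then by spectral factorization \cite[Ch.~XII]{Doob} the \emph{optimal predictor} $H$ of $A$ is strictly causal, has square-summable coefficients, and satisfies
\begin{equation}\label{pred}
|1-H|^2A=P_e(A).
\end{equation}

The water-filling solutions \cite{CT} express \eqref{opta} through two water levels $\theta_C,\theta_S>0$:
\[
P=\int(\theta_C-S_Z)^+,\qquad
C=\frac12\int\log^+\frac{\theta_C}{S_Z}=\frac12\int\log^+\frac{S_S}{\theta_S},\qquad
\Dopt=\int\min(S_S,\theta_S).
\]
Here $0<C<\infty$. The two expressions for $C$ can be written as
\begin{equation}\label{pe}
P_e\bigl(\min(S_Z,\theta_C)\bigr)=e^{-2C}\theta_C,\qquad
P_e\bigl(\max(S_S,\theta_S)\bigr)=e^{2C}\theta_S .
\end{equation}
The pre-filters $F_1,G_1$ and the post-filters $F_2=F_1^*$, $G_2=G_1^*$ have
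\[
|F_1|^2=(1-\theta_S/S_S)^+,\qquad |G_1|^2=(1-S_Z/\theta_C)^+ .
\]
Substitution gives
\begin{align}
(1-|G_1|^2)^2\theta_C+|G_1|^2S_Z&=\min(S_Z,\theta_C),\label{idC}\\
(1-|F_1|^2)^2S_S+|F_1|^2\theta_S&=\min(S_S,\theta_S),\label{idS}\\
|F_1|^2S_S+\theta_S&=\max(S_S,\theta_S),\label{idV}
\end{align}
where $|G_1|^2S_Z=0$ wherever $G_1=0$.

\subsection{Good Lattices for Quantization}

Let $\Lambda\subset\mathbb R^K$ be a lattice, and let $Q(x)$ be the lattice point nearest to $x$, with ties broken consistently under lattice shifts. Write $x\bmod\Lambda=x-Q(x)$. Up to its boundary, the Voronoi cell $\Vor=\{x:Q(x)=0\}$ is a symmetric convex body. A \emph{dither} is a vector uniform over $\Vor$. If $D$ is a dither, then so is $[x+D]\bmod\Lambda$, for every fixed $x$.

The power $\theta$ of a dither is the \emph{second moment} of $\Lambda$, and $G(\Lambda)=\theta/\vol(\Vor)^{2/K}$ is the normalized second moment. A sequence $\{\Lambda_K\}$ is \emph{good for quantization} if $G(\Lambda_K)\to1/(2\pi e)$. Such sequences exist \cite{ZF}; a short proof by averaging is given in \cite{Ord}. The lattices used in \cite{KZ} are assumed to have this property, among others.

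\begin{definition}(\textbf{Combination noise}, after \cite{KZ})
This is a vector $W+\sum_m a_mX_m$, where $W$ has i.i.d.\ zero-mean Gaussian components, the $X_m$ are dithers, all these vectors are independent, and $\sum_m a_m^2<\infty$.
\end{definition}

The next inequality is our only tool for the nonlinear part of the scheme.

\begin{prop}\label{prop}(\textbf{Decoding errors are small})
Let $\Lambda$ be any lattice, with second moment $\theta$, and put $\epsilon^2=\theta\log\bigl(2\pi eG(\Lambda)\bigr)$. Let $T$ be a combination noise of power $r^2\theta$, where $0\le r<1$. Then for every random vector $B$, however it depends on $T$,
\[
\rms\bigl(Q(T+B)\bigr)\le\frac{2}{1-r}\bigl(2\epsilon+\rms(B)\bigr).
\]
\end{prop}

\section{The AM Scheme}\label{sec:am}

We recall the scheme of \cite{KZ}.\footnote{Statements of \cite{KZ} are numbered as in the arXiv version. That version prints $\tY_n$ for $Y'_n$ inside the decoder's modulo operation, and $\beta>\beta_0$ in its Lemma~2. Its appendix uses $Y'_n$ and $\beta<\beta_0$, and so do we.} The block consists of the instants $1\le n\le N$. The two ends share dithers $D_1,\dots,D_N$, independent of each other and of the source and noise. The encoder is
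\begin{equation}\label{enc}
\begin{aligned}
U&=f_1*S, & I_n&=-\sum_{m\ge1}p_{C,m}\tX_{n-m},\\
\tX_n&=[\beta U_n-I_n+D_n]\bmod\Lambda,\qquad & X&=g_1*\tX ,
\end{aligned}
\end{equation}
and the decoder is
\begin{equation}\label{dec}
\begin{aligned}
\tY&=g_2*Y, & Y'_n&=\tY_n-\sum_{m\ge1}p_{C,m}\tY_{n-m},\\
J_n&=\sum_{m\ge1}p_{S,m}V_{n-m},\qquad & V_n&=J_n+\frac1\beta\bigl([Y'_n-\beta J_n-D_n]\bmod\Lambda\bigr).
\end{aligned}
\end{equation}
The source post-filter is fed with the block only. Thus the reconstruction and the distortion are
\begin{equation}\label{rec}
\hat S_n=\sum_{m=1}^N f_{2,n-m}V_m,\qquad D(N,K;\beta)=\frac1N\sum_{n=1}^N\rms(\hat S_n-S_n)^2 .
\end{equation}
The lattice has second moment $\theta_C$. The filters $P_C$ and $P_S$ are the optimal predictors of $\min(S_Z,\theta_C)$ and of
\[
S_V=|F_1|^2S_S+e^{-2C}\theta_C/\beta^2 ,
\]
respectively. Since $S_V$ is bounded away from zero, $P_S$ is bounded by \eqref{pred}. The gain satisfies
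\[
0<\beta<\beta_0,\qquad \beta_0^2=e^{-2C}\theta_C/\theta_S .
\]

Outside the block, the $\tX_n$ are further independent dithers, as they would be in an encoder that runs at all times. Inside the block, $\tX_n$ is uniform over $\Vor$ given the source, the noise, the outside values and the earlier values, because $D_n$ is fresh. Hence $\{\tX_n\}_{n\in\mathbb Z}$ is an i.i.d.\ sequence of dithers, independent of the source and the noise. In particular, the input power is $\theta_C\int|G_1|^2=P$.

We compare the decoder with a \emph{linear model}, defined for all $n$ by
\begin{equation}\label{lin}
\Zeq_n=Y'_n-\tX_n-I_n,\qquad \bV_n=U_n+\frac{\Zeq_n}{\beta},\qquad
T_n=\beta\Bigl(\bV_n-\sum_{m\ge1}p_{S,m}\bV_{n-m}\Bigr).
\end{equation}
These processes are stationary, and do not depend on the decoder's decisions. By \eqref{enc}, inside the block $Y'_n-D_n$ equals $\beta\bV_n$ modulo $\Lambda$. Therefore \eqref{dec} reads
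\begin{equation}\label{exact}
V_n=\bV_n-\frac1\beta\,Q\bigl(\beta(\bV_n-J_n)\bigr).
\end{equation}
Decoding at time $n$ is called \emph{correct} if this lattice point is zero, that is, if $V_n=\bV_n$. The initialization hypothesis of \cite{KZ}, that all past decoding was correct, thus takes the following form.

\begin{definition}
The scheme is \emph{correctly initialized} if $V_n=\bV_n$ for all $n\le0$.
\end{definition}

\begin{theorem}\label{thm}(\textbf{Optimality of Analog Matching})
Let $\{\Lambda_K\}$ be any sequence of lattices of second moment $\theta_C$ which is good for quantization. Then there are block lengths $N(K)\to\infty$ and gains $\beta(K)\to\beta_0$ for which the correctly initialized scheme satisfies
\[
\lim_{K\to\infty}D\bigl(N(K),K;\beta(K)\bigr)=\Dopt .
\]
\end{theorem}

This is Theorem~1 of \cite{KZ}, for a larger class of lattices. We prove it in Section~\ref{sub:proof}, and show in Section~\ref{sub:ex} that the larger class is beyond the reach of correct decoding.

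\subsection{Proof of Theorem~\ref{thm}}\label{sub:proof}

The first lemma is a spectral calculation. Let $\bar D(N;\beta)$ be the distortion \eqref{rec} with $\bV$ in place of $V$.

\begin{lemma}\label{lem:lin}(\textbf{The linear model})
Fix $\beta<\beta_0$. Then $T_n$ is a combination noise of power $r^2\theta_C$, with $r<1$. Neither $r$ nor $\bar D(N;\beta)$ depends on $K$ or on the lattice, and
\begin{equation}\label{Dlin}
\lim_{N\to\infty}\bar D(N;\beta)=\Dopt+\theta_S\Bigl(\frac{\beta_0^2}{\beta^2}-1\Bigr)\int|F_1|^2 .
\end{equation}
\end{lemma}

The second lemma follows from Proposition~\ref{prop} by induction. It does not rely on the particular choice of filters.

\begin{lemma}\label{lem:track}(\textbf{The decoder tracks the linear model})
Fix the filters and $\beta$, and let the lattices have second moment $\theta$ and be good for quantization. Suppose that the scheme is correctly initialized, and that $T_n$ is a combination noise of power $r^2\theta$, with $r<1$ independent of $K$. Then for every fixed $n$ in the block,
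\[
\lim_{K\to\infty}\rms(V_n-\bV_n)=0 .
\]
\end{lemma}

\textbf{Proof of Theorem~\ref{thm}:}
Since $|F_2|\le1$, the map from $(V_1,\dots,V_N)$ to $(\hat S_1,\dots,\hat S_N)$ does not increase energy. By the triangle inequality,
\[
\Bigl|\sqrt{D(N,K;\beta)}-\sqrt{\bar D(N;\beta)}\Bigr|\le\max_{1\le n\le N}\rms(V_n-\bV_n).
\]
The two lemmas then show that $D(N,K;\beta)\to\bar D(N;\beta)$ as $K\to\infty$, for fixed $N$ and $\beta<\beta_0$.

By \eqref{Dlin}, we can choose $\beta_i\uparrow\beta_0$ and $N_i\ge i$ with $|\bar D(N_i;\beta_i)-\Dopt|<1/i$. Next choose $K_1<K_2<\cdots$ such that $|D(N_i,K;\beta_i)-\Dopt|<1/i$ for all $K\ge K_i$. Using the pair $(N_i,\beta_i)$ for $K_i\le K<K_{i+1}$ proves the theorem.\hfill$\square$

\subsection{Optimality with Incorrect Decoding}\label{sub:ex}

Let $\{\Lambda'_K\}$ be good for quantization, with second moment $\theta_C$. With $k=\lfloor\sqrt K\rfloor$, put
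\[
\Lambda_K=\Lambda'_{K-k}\times\bigl(\sqrt{12\theta_C}\,\mathbb Z\bigr)^k .
\]
This lattice has second moment $\theta_C$, and $G(\Lambda_K)=G(\Lambda'_{K-k})^{1-k/K}12^{-k/K}\to1/(2\pi e)$. Hence Theorem~\ref{thm} applies to it.

Now fix $\beta<\beta_0$. Correct decoding at $n=1$ requires each of the last $k$ components of $T_1$ to fall in a fixed bounded interval. The Gaussian part of $T_1$ has a positive variance which does not depend on $K$. Given $\{\tX_n\}$, these $k$ events are therefore independent, each with probability at most some constant $q<1$. So already the first decision is wrong with probability at least $1-q^k\to1$, and yet Lemma~\ref{lem:track} holds.

\section{Unknown SNR}\label{sec:snr}

Lemma~\ref{lem:track} also gives the high-SNR robustness of AM for equal bandwidths. We use the zero-forcing variant, as suggested after Theorem~2 of \cite{KZ}. Assume that $\log S_S$ is integrable, and that $S_Z=wS_0$ with $w>0$ unknown. Here $S_0$ is known, $S_0$ and $1/S_0$ are integrable, and $P_e(S_0)=1$.

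\begin{cor}(\textbf{Robustness at high SNR})
For each $0<\delta<1$ there are $w_0>0$ and a choice of filters and gain, all independent of $w$, with the following property. For all $w\le w_0$ and all $N$, the correctly initialized scheme, with lattices of second moment $P$ which are good for quantization, has $\lim_{K\to\infty}D(N,K;\beta)\le\Dopt/(1-\delta)$.
\end{cor}

\textbf{Proof:}
Set $F_1=F_2=G_1=G_2=1$, and let $P_C$ be the optimal predictor of $S_0$. Then $\Zeq$ is white Gaussian noise of power $w$. Put $\beta^2=(1-\delta/2)P/P_e(S_S)$, and take $w_0$ so small that
\[
P_e(\beta^2S_S+w_0)<P,\qquad w_0\int S_0\le\delta P/2 .
\]
Let $P_S$ be the optimal predictor of $\beta^2S_S+w_0$. For $w\le w_0$, the vector $T_n$ is Gaussian, of power $\int|1-P_S|^2(\beta^2S_S+w)<P$. By Lemma~\ref{lem:track}, the distortion tends to $w/\beta^2$. On the other hand, the Shannon bounds $R(D)\ge\frac12\log(P_e(S_S)/D)$ and $C\le\frac12\log\bigl((P+w\int S_0)/w\bigr)$ give
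\[
\Dopt\ge\frac{P_e(S_S)\,w}{P+w\int S_0}\ge\frac{1-\delta/2}{1+\delta/2}\cdot\frac{w}{\beta^2}\ge(1-\delta)\frac{w}{\beta^2}.
\]
\hfill$\square$

The encoder here depends on $\delta$, as does the one constructed in \cite{KZ}.

\section{Conclusion}\label{sec:conc}

Under an MSE criterion, the lattice in the AM scheme only has to provide shaping. Goodness for quantization already forces the decoding errors to have vanishing power, and the distortion is sensitive to nothing more.

The argument has a price. Its bound on the error may grow geometrically along the block, so it supports only slowly growing block lengths $N(K)$, and it gives no bound on the error probability. Neither matter enters the theorem. We have also kept the idealizations under which the theorem was originally stated, namely infinite filters and correct initialization. Their removal, and the use of interleaving for a single source and channel, are discussed in \cite[Sec.~III-D]{KZ}.

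\appendix

\subsection{Proof of Proposition~\ref{prop}}

\emph{Step 1: a vector near the shrunken cell has a short nearest lattice point.}
Let $x\in\mathbb R^K$, $\lambda=Q(x)$ and $v\in\Vor$. Expanding $\|x-\lambda\|^2\le\|x\|^2$ and $\|v\|^2\le\|v-\lambda\|^2$ gives $2\langle v,\lambda\rangle\le\|\lambda\|^2\le2\langle x,\lambda\rangle$. Hence
\[
(1-r)\|\lambda\|^2\le2\langle x-rv,\lambda\rangle\le2\|x-rv\|\,\|\lambda\| .
\]
Taking the infimum over $v$,
\begin{equation}\label{geom}
\|Q(x)\|\le\frac{2}{1-r}\,\dist(x,r\Vor).
\end{equation}

\emph{Step 2: a dither is nearly Gaussian} (following \cite{Tal}).
We construct a dither $X$ and a vector $\Gamma\sim\mathcal N(0,\theta I)$ with
\begin{equation}\label{couple}
\rms(X-\Gamma)\le\epsilon .
\end{equation}
By scaling, assume $\theta=1$. Let $\gamma_1,\dots,\gamma_K$ be the components of $\Gamma$, and let $\varphi$ be their density. Define the components of $X$ successively by $x_k=t_k(\gamma_k)$. Here $t_k$ is the increasing map which carries $\varphi$ to $q_k$, the conditional density of the $k$-th component of a dither given the preceding components $x_1,\dots,x_{k-1}$. Then $X$ is a dither, and $\prod_kq_k(x_k)=1/\vol(\Vor)$.

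By convexity of the cell, $q_k$ is supported on a bounded interval, and is positive and continuous in its interior. So $t_k$ is bounded and continuously differentiable, with $t_k'(\gamma_k)=\varphi(\gamma_k)/q_k(x_k)$. Integration by parts, given $\gamma_1,\dots,\gamma_{k-1}$, yields $\EE[\gamma_kx_k]=\EE\,t_k'(\gamma_k)$. Since $u\ge1+\log u$,
\[
\EE\langle\Gamma,X\rangle\ge K+\EE\log\prod_k\frac{\varphi(\gamma_k)}{q_k(x_k)}
=K-\frac K2\log(2\pi e)+\log\vol(\Vor)=K-\frac K2\epsilon^2 .
\]
Thus $\rms(X-\Gamma)^2=2-\frac2K\EE\langle\Gamma,X\rangle\le\epsilon^2$, which is \eqref{couple}.

\emph{Step 3: a combination noise is near the shrunken cell.}
Put $d(A)=\bigl(\frac1K\EE\dist(A,r\Vor)^2\bigr)^{1/2}$. This depends only on the distribution of $A$, and it satisfies $d(A)\le d(A')+\rms(A-A')$.

To bound $d(T)$, we may realize $T=W+\sum_ma_mX_m$ using independent copies $(X_m,\Gamma_m)$ of the pair $(X,\Gamma)$, which are also independent of $W$. Let $T'=W+\sum_ma_m\Gamma_m$. The differences $X_m-\Gamma_m$ are independent with zero mean, and $\sum_ma_m^2\le r^2\le1$. Hence $\rms(T-T')\le\epsilon$. The vector $T'$ has i.i.d.\ Gaussian components and the same power as $T$, so it is distributed as $r\Gamma$. Since $d(rX)=0$,
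\[
d(T)\le d(r\Gamma)+\epsilon\le\rms(r\Gamma-rX)+\epsilon\le2\epsilon .
\]
Consequently $d(T+B)\le2\epsilon+\rms(B)$ for any $B$, and \eqref{geom} completes the proof.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:lin}}

\emph{The equivalent noise.}
The process $\tY-\tX$ is the sum of $\tX$ filtered by $|G_1|^2-1$ and of $Z$ filtered by $G_2$. It is independent of the source, and by \eqref{idC} its spectrum is $\min(S_Z,\theta_C)$. Passing it through $1-P_C$ gives $\Zeq$. By \eqref{pred} and \eqref{pe}, $\Zeq$ is therefore white, of power $e^{-2C}\theta_C=\beta_0^2\theta_S$, and $\bV$ has spectrum $S_V$. All the second-order statistics of $(S,\bV)$, and with them $\bar D(N;\beta)$, are thus independent of $K$ and of the lattice.

\emph{The decoder input.}
The vector $T_n$ is a sum of filtered versions of $S$, of $g_2*Z$ and of $\tX$. The first two contribute a Gaussian vector with i.i.d.\ components. The third passes through the square-integrable response $(1-P_S)(1-P_C)(|G_1|^2-1)$. So $T_n$ is a combination noise, and by \eqref{pred} its power is
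\[
\beta^2P_e(S_V)=P_e\bigl(\beta^2|F_1|^2S_S+\beta_0^2\theta_S\bigr).
\]
This is strictly increasing in $\beta$, since $C>0$ implies that $F_1\ne0$ on a set of positive measure. At $\beta=\beta_0$ it equals $\beta_0^2e^{2C}\theta_S=\theta_C$, by \eqref{idV} and \eqref{pe}. Hence $r<1$.

\emph{The distortion.}
The stationary error $f_2*\bV-S$ has spectrum $(1-|F_1|^2)^2S_S+|F_1|^2\theta_S\beta_0^2/\beta^2$. By \eqref{idS}, its power is the right side of \eqref{Dlin}.

It remains to check that feeding the post-filter with the block only has a vanishing effect. The power of the resulting change in the output, averaged over the block, is $\int S_V\rho_N$, where
\[
\rho_N(f)=\frac1N\sum_{n=1}^N\Bigl|\sum_{m=1}^Nf_{2,n-m}e^{j2\pi fm}-F_2(f)e^{j2\pi fn}\Bigr|^2 .
\]
The term inside the absolute value is the output of the filter $F_2(\cdot)-F_2(f)$, when its input is the tone $e^{j2\pi fm}$ restricted to $1\le m\le N$. By Parseval's identity,
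\[
\rho_N(f)\le\int|F_2(\nu)-F_2(f)|^2\,\Phi_N(\nu-f)\,d\nu\le4 ,
\]
where $\Phi_N(\nu)=\frac1N\bigl|\sum_{m=1}^Ne^{j2\pi\nu m}\bigr|^2$ is the Fej\'er kernel. The Fej\'er means of an integrable function converge to it almost everywhere \cite[Ch.~I]{Katz}. Applying this to $F_2$ and to $|F_2|^2$ shows that $\rho_N\to0$ almost everywhere. Since $S_V$ is integrable, $\int S_V\rho_N\to0$ by dominated convergence, and \eqref{Dlin} follows by the triangle inequality.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:track}}

Put $L_n=\beta(\bV_n-V_n)$, which is zero for $n\le0$. Then $\beta(\bV_n-J_n)=T_n+\sum_{m=1}^{n-1}p_{S,m}L_{n-m}$, so \eqref{exact} becomes
\[
L_n=Q\Bigl(T_n+\sum_{m=1}^{n-1}p_{S,m}L_{n-m}\Bigr).
\]
Let $\epsilon_K^2=\theta\log\bigl(2\pi eG(\Lambda_K)\bigr)$. By Proposition~\ref{prop},
\[
\rms(L_n)\le\frac{2}{1-r}\Bigl(2\epsilon_K+\sum_{m=1}^{n-1}|p_{S,m}|\,\rms(L_{n-m})\Bigr).
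\]
Now $\epsilon_K\to0$, while $r$ and the coefficients $p_{S,m}$ do not depend on $K$. By induction on $n$, $\rms(L_n)\to0$.\hfill$\square$

\end{document}
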